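\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\val}{\mathsf{val}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\game}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title{Degree of sequentiality of min-plus automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A min-plus automaton maps a word to the least weight of its accepting runs.
It is multi-sequential if its function is the pointwise minimum of finitely
many deterministic automata, and the least number needed is its degree of
sequentiality. Daviaud, Jecker, Reynier and Villevalois computed this degree
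when the weights of the runs are collected in a set, and asked what happens
when they are aggregated. We answer for minimum and maximum.

We give an algorithm that takes an arbitrary min-plus automaton, halts exactly
when it is multi-sequential, and then returns its degree together with an
optimal decomposition. It follows that $k$-sequentiality of finitely ambiguous
automata is decidable for every $k$. So is register minimization for min-plus
cost register automata with independent registers, a problem that is
undecidable for unrestricted registers. The difficulty is that an optimal
component may follow no run of the given automaton, but a weighted average of
runs. We capture this by a game of bounded length, which takes the place of
the twinning property, and we show how to compute its winner.
\end{abstract}

\section{Introduction}

\paragraph*{Min-plus automata.}
Weighted automata over the tropical semiring $(\Z\cup\{\infty\},\min,+)$ are
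the standard finite-state model of optimal cost. Nondeterminism makes them
expressive, and it also makes their equivalence undecidable~\cite{Krob}. Much
of their theory is therefore about removing nondeterminism, or using as little
of it as possible; see the survey~\cite{Dav20}.

\paragraph*{Sequential min-plus automata.}
Whether a min-plus automaton has a deterministic (sequential) equivalent was
first decided for unambiguous automata~\cite{Mohri}, then for finitely
ambiguous~\cite{KLMP} and polynomially ambiguous ones~\cite{KL}. Almagor,
Arbel and Sheinvald recently settled the general case~\cite{AAS1,AAS2}. They
also showed that the next natural question is undecidable: one cannot minimize
the number of registers of a min-plus cost register automaton, even if it has
only seven~\cite{AAS3}. Register minimization is decidable over a one-letter
alphabet~\cite{Unary}, when no minimum is ever taken~\cite{AR,DRT}, and over
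the field of rationals~\cite{BLR}.

\paragraph*{Multi-sequential min-plus automata.}
A function is \emph{$k$-sequential} if it is the minimum of $k$ sequential
ones. It can then be evaluated by $k$ threads that communicate only once, at
the end of the input. For finitely ambiguous automata it is decidable whether
\emph{some} $k$ works~\cite{Bala,Paul}. These results do not give the least
such $k$, the \emph{degree of sequentiality}.

Daviaud, Jecker, Reynier and Villevalois~\cite{DJRV} computed this degree
under the set semantics, where a word is mapped to the set of weights of its
runs. They proved that $k$-sequentiality is equivalent to a Lipschitz property
of order $k$ and to a branching twinning property of order $k$, and they named
other ways of aggregating runs as a challenge.

Their method does not survive aggregation by minimum. The function
$\min(|w|_a,|w|_b)$ is Lipschitz but not sequential. Whether a run matters at
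all depends on arithmetic comparisons with the other runs. Most importantly, a
component is now allowed to output too large a value, provided that another
component is exact on the same word. It can use this freedom to serve several
runs at once while following none of them (Example~\ref{ex:cross}). So an
optimal decomposition cannot be found by distributing the runs among the
components, as is done in~\cite{DJRV}.

\paragraph*{Contributions.}
We solve the problem of~\cite{DJRV} in the tropical semiring.

\begin{theorem}\label{thm:main}
\begin{enumerate}[$i)$]
\item There is an algorithm that, given any min-plus automaton $W$, halts if
and only if $\sem{W}$ is multi-sequential. It then returns the degree of
sequentiality $k$ of $\sem{W}$ and $k$ sequential automata whose minimum is
$\sem{W}$.
\item The degree of sequentiality, finite or infinite, of a finitely ambiguous
min-plus automaton is computable.
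\item Register minimization is decidable for min-plus cost register automata
with independent registers.
\end{enumerate}
\end{theorem}

Finite-valued automata over $\Z$ decompose into unambiguous
ones~\cite{FGR}. Hence $ii)$ covers all finite-valued automata over $\Z$, the
setting of~\cite{DJRV}, once their values are aggregated by minimum. Negating
the weights gives the same results for maximum. We do not decide whether the
degree of an \emph{arbitrary} automaton is finite, nor whether it is at most a
given $k$: on inputs of infinite degree the algorithm of $i)$ does not halt.

The core of the proof is a characterization. For a cost register automaton $C$
with independent registers we define the \emph{convex game} $\game(C,k)$. Adam
builds an input word and pumps cycles in it. Eve commits each of $k$ threads
to a convex combination of the registers, which she may revise only in ways
that the cycles pumped so far cannot detect. We also define truncated games
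$\game_M(C,k)$, in which cycles are counted up to $M$ and then modulo $M$.

\begin{theorem}\label{thm:game}
Let $C$ be a min-plus cost register automaton with independent registers, and
let $k\geq 1$. The following are equivalent:
\begin{enumerate}[$i)$]
\item $\sem{C}$ is $k$-sequential,
\item Eve wins $\game(C,k)$,
\item Eve wins $\game_M(C,k)$ for some $M\geq 1$.
\end{enumerate}
Moreover, the winner of $\game(C,k)$ can be computed.
\end{theorem}

Convex combinations arise in $i)\Rightarrow ii)$ from linear programming
duality. In $iii)\Rightarrow i)$ we show that a thread following an average of
registers can recover the exact value of one of them by counting modulo a
large number, and that a wrong guess only makes its output too large. The
implication $ii)\Rightarrow iii)$ is a compactness argument.

Adam's strategies are trees of words with loops, like the branching patterns
of~\cite{DJRV}. Counting with a threshold and a modulus, and then letting both
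grow, is the method used to separate semilinear sets and Parikh automata by
regular sets~\cite{CG,CCLP}. The game is solved by a decomposition of formulas
in the style of Feferman and Vaught~\cite{FV}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:game} presents
the game, Section~\ref{sec:construct} builds the sequential components, and
Section~\ref{sec:decide} solves the game. Section~\ref{sec:general} passes to
arbitrary automata and proves Theorem~\ref{thm:main}. Two proofs are given in
the Appendix.

\section{Definitions and examples}\label{sec:def}

\paragraph*{Prerequisites and notation.}
Let $A$ be a finite nonempty alphabet and $[m]=\{1,\dots,m\}$. We write
$\Delta$ for the set of vectors of $\Q^m$ with nonnegative entries that sum to
$1$. For $\lambda\in\Delta$, its support is
$\supp(\lambda)=\{i\mid\lambda_i>0\}$, and
$\lambda\cdot x=\sum_{i\in\supp(\lambda)}\lambda_ix_i$.

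We use the following classical facts. If the transitions of a finite automaton
carry vectors of $\Z^m$, the set of sums along accepting runs is effectively
semilinear~\cite{Parikh}. Presburger arithmetic is decidable, and so is the
first-order theory of $(\Q,+,<)$ with rational constants. Finally, we need
Motzkin's transposition theorem (see~\cite{Schrijver}).

\begin{lemma}\label{lem:motzkin}
Let $I$ be a finite set, $\emptyset\neq J\subseteq I$, and $b_i\in\Q^\ell$ for
$i\in I$. Suppose that no $z\in\Z^\ell$ satisfies $b_i\cdot z>0$ for all
$i\in J$ and $b_i\cdot z\geq0$ for all $i\in I\setminus J$. Then
$\sum_{i\in I}\lambda_ib_i=0$ for some rationals $\lambda_i\geq0$ that are not
all zero on $J$.
\end{lemma}

\paragraph*{Loop erasure.}
In a finite automaton, a \emph{simple cycle} is a nonempty path from a state,
called its \emph{base}, back to that state, with no other repeated state. Read
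a path from left to right while maintaining a simple path, initially empty.
Append each new transition to it. If this repeats a state, delete the simple
cycle $\gamma$ so formed, and say that $\gamma$ is \emph{closed}. Each
transition closes at most one cycle, and it ends in the base of that cycle.

\paragraph*{Min-plus automata.}
A \emph{min-plus automaton} is a tuple $W=(Q,t_{init},t_{final},T)$, where $Q$
is finite and $t_{init},t_{final}\subseteq Q\times\Z$ and
$T\subseteq Q\times A\times\Z\times Q$ are finite relations. The weight of an
accepting run is the sum of its initial, transition and final weights. The
value $\sem{W}(w)$ is the least weight of an accepting run on $w$, or $\infty$
if there is none. The \emph{domain} is the set of words of finite value. The
automaton is \emph{finitely ambiguous} if the number of accepting runs per
word is bounded. It is \emph{sequential} if $|t_{init}|=1$ and each state has
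at most one outgoing transition per letter.

\begin{definition}
A function $f:A^*\to\Z\cup\{\infty\}$ is \emph{$k$-sequential} if
$f=\min(h_1,\dots,h_k)$ where each $h_j$ is computed by a sequential
automaton. It is \emph{multi-sequential} if this holds for some $k$. Its
\emph{degree of sequentiality} is the least such $k\geq1$, or $\infty$ if
there is none.
\end{definition}

\paragraph*{Cost register automata with independent registers.}
These are the cost register automata of~\cite{CRA} whose updates have the form
$X:=X+c$ and whose output is a minimum. We call them \emph{machines} for
short.

\begin{definition}
A \emph{machine with $m$ registers} is a complete deterministic automaton $C$
with states $Q$ and initial state $q_0$, in which each transition carries a
vector of $\Z^m$ and each state $q$ carries a vector
$\tau(q)\in(\Z\cup\{\infty\})^m$.
\end{definition}

For a path $\pi$, let $g(\pi)\in\Z^m$ be the sum of its vectors. For a word
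$w$, let $g(w)$ be this sum along the run from $q_0$. If that run ends in $q$,
we set
\[
\val(w)=g(w)+\tau(q),\qquad \sem{C}(w)=\min_{i\in[m]}\val_i(w),\qquad
F(q)=\{i\mid\tau_i(q)<\infty\}.
\]

\begin{proposition}\label{prop:cra}
A function is $m$-sequential if and only if it is computed by a machine with
$m$ registers. Both translations are effective.
\end{proposition}
\begin{proof}
Given $m$ sequential automata, complete them with sink states, add their
initial weights to their final weights, and take their product. Conversely,
each register of a machine defines a sequential automaton. \qed
\end{proof}

\begin{example}\label{ex:cross}
For $u\in\{a,\bar a,b,\bar b\}^*$ put $x=|u|_a-|u|_{\bar a}$ and
$y=|u|_b-|u|_{\bar b}$. Define
\[
f(u\#)=\min(2x,\,-2x,\,x-1),\qquad f(u\$)=\min(2y,\,-2y,\,y-1),
\]
and $f=\infty$ elsewhere. The obvious machine has six registers, and each of
them is the only minimal one on some word. However, $x-1$ is strictly minimal
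only when $x=0$, and one checks that $f(u\#)=\min(2x,-2x,-1)$. Likewise
$f(u\$)=\min(2y,-2y,-1)$. So $f$ is $5$-sequential. The new component, the
constant $-1$, drifts arbitrarily far from each of the six registers.
\end{example}

\section{The convex game of order $k$}\label{sec:game}

Until the end of Section~\ref{sec:decide} we fix $k\geq 1$ and a machine $C$
with $m$ registers. We write $f=\sem{C}$, and $\Gamma$ for the finite set of
simple cycles of $C$.

\subsection{Definition of the game}

For $K\subseteq\Gamma$ and $\lambda,\lambda'\in\Delta$, write
$\lambda\equiv_K\lambda'$ if $\lambda\cdot g(\gamma)=\lambda'\cdot g(\gamma)$
for all $\gamma\in K$. We extend $\equiv_K$ componentwise to tuples
$\Lambda=(\lambda^1,\dots,\lambda^k)\in\Delta^k$. For
$\emptyset\neq J\subseteq I\subseteq[m]$, a vector $\lambda$ \emph{fits}
$(I,J)$ if
\[
\supp(\lambda)\subseteq I\quad\text{and}\quad\supp(\lambda)\cap J\neq\emptyset .
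\]
The tuple $\Lambda$ \emph{covers $(I,J)$ modulo $K$} if there are $j\in[k]$
and $\lambda\equiv_K\lambda^j$ such that $\lambda$ fits $(I,J)$. One should
think of $I$ as the registers that end close to the minimum, and of $J$ as
those that attain it.

\begin{definition}\label{def:game}
A position of the \emph{convex game} $\game(C,k)$ is a tuple
$(q,c,K,\Lambda)$ with $q\in Q$, $c\in\Z^m$, $K\subseteq\Gamma$ and
$\Lambda\in\Delta^k$. The game starts in $(q_0,0,\emptyset,\Lambda_0)$, for a
fixed arbitrary $\Lambda_0$, and lasts $|\Gamma|+1$ rounds. In each round:
\begin{itemize}
\item Adam chooses a possibly empty path $\pi$ from $q$ to some state $q'$, a
set $P\subseteq\Gamma$ of cycles whose bases lie on $\pi$, and an integer
$r_\gamma\in\Z$ for each $\gamma\in P$;
\item Eve chooses $\Lambda'\equiv_K\Lambda$, and the position becomes
\[
\Big(q',\ c+g(\pi)+\sum_{\gamma\in P}r_\gamma\, g(\gamma),\ K\cup P,\ \Lambda'\Big).
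\]
\end{itemize}
Let $(q,c,K,\Lambda)$ be the last position. If $F(q)=\emptyset$, Eve wins.
Otherwise Adam chooses positive integers $(d_\gamma)_{\gamma\in K}$. Let $I$
be the set of $i\in F(q)$ that minimize
$\sum_{\gamma\in K}d_\gamma\, g_i(\gamma)$, and let $J$ be the set of $i\in I$
that minimize $c_i+\tau_i(q)$. Eve wins if $\Lambda$ covers $(I,J)$ modulo
$K$.
\end{definition}

Choosing $\gamma\in P$ stands for repeating $\gamma$ a very large number of
times, congruent to $r_\gamma$ modulo every number that Eve might use. This is
why $r_\gamma$ may be negative. Only at the end does Adam reveal the relative
sizes $d_\gamma$ of these large numbers. Since the game has bounded length,
one of the players has a winning strategy.

\begin{example}
In Example~\ref{ex:cross}, let Adam first choose the four loops on
$a,\bar a,b,\bar b$, with all $r_\gamma=0$. Eve's answer fixes, for good, the
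\emph{slope} $(\lambda^j\cdot g(a),\lambda^j\cdot g(b))$ of each of her
vectors. Adam then reads $\#$ or $\$$. By taking $d_a\neq d_{\bar a}$ or
$d_b\neq d_{\bar b}$, he can demand each of the four slopes $(\pm2,0)$ and
$(0,\pm2)$. If he reads $\#$ and takes $d_a=d_{\bar a}$, then $I$ contains the
registers $2x,-2x,x-1$ and $J$ contains only the last one. This demands a
slope in the open segment $(-2,2)\times\{0\}$. Symmetrically, he can demand
one in $\{0\}\times(-2,2)$. So Eve loses for $k=4$, and by
Theorem~\ref{thm:game} the degree is $5$. For $k=5$ she must use the slope
$(0,0)$, which no register has.
\end{example}

\subsection{From sequential components to a strategy}

\begin{proposition}\label{prop:sound}
If $f$ is $k$-sequential, then Eve wins $\game(C,k)$.
\end{proposition}
\begin{proof}
Let $f=\min(h_1,\dots,h_k)$. We may assume that each $h_j$ is given by a
complete sequential automaton with at most $n$ states. Put $\omega=n!$. In
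these automata, reading $y^e$ with $e\geq\omega$ always leads to a state that
is fixed by $y^\omega$.

\smallskip\noindent\emph{The strategy.}
Eve concatenates Adam's paths, and inserts each cycle that he chooses at an
occurrence of its base in the path of the same round. Let
$\gamma_1,\dots,\gamma_\ell$ be the cycles inserted so far, from left to right
and possibly with repetitions. Let $y_p$ be the label of $\gamma_p$ and $r_p$
the integer chosen with it. Call $t\in\Z^\ell$ \emph{admissible} if
$r_p+\omega t_p\geq\omega$ for all $p$. Each admissible $t$ gives a word
\[
w(t)=u_0\,y_1^{\,r_1+\omega t_1}\,u_1\cdots y_\ell^{\,r_\ell+\omega t_\ell}\,u_\ell
\]
that leads $C$ to the current state $q$, with
$g(w(t))=c+\omega\sum_pt_p\,g(\gamma_p)$.

The states of the automaton for $h_j$ at the ends of these factors do not
depend on $t$. The weight it accumulates on $w(t)$ is therefore
$a_j+\omega\sum_pt_ps_{j,p}$, for rationals $a_j$ and $s_{j,p}$ independent of
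$t$. Here $\omega s_{j,p}$ is the weight of one more copy of $y_p^\omega$, so
it is not affected by later rounds. Consider the system
\begin{equation}\label{eq:system}
\lambda\in\Delta,\qquad \lambda\cdot g(\gamma_p)=s_{j,p}\quad(1\leq p\leq\ell).
\end{equation}
If it has a solution, Eve takes one as her new $\lambda^j$. Otherwise she
keeps $\lambda^j$. This is legal. Indeed, if the system is solvable, so was
the system of the previous round. The old $\lambda^j$ solves that one, whose
cycles are exactly those of the previous set $K$.

\smallskip\noindent\emph{The strategy wins.}
Consider the end of a play with $F(q)\neq\emptyset$, and let $(d_\gamma)$, $I$
and $J$ be as in Definition~\ref{def:game}. Choose $t^*\in\Z^\ell$ with
positive entries such that $\sum_{p:\gamma_p=\gamma}t^*_p=\ell\, d_\gamma$ for
all $\gamma\in K$. For large $L$, the vector $Lt^*$ is admissible and
$f(w(Lt^*))$ is finite. So some $j$ satisfies $h_j(w(Lt^*))=f(w(Lt^*))$ for
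infinitely many $L$. In particular $h_j(w(t))$ is finite for all admissible
$t$.

Fix $z\in\Z^\ell$ and take such an $L$ large enough. On both $w(Lt^*)$ and
$w(Lt^*+z)$, the minimum defining $f$ is attained in $I$, since the other
registers of $F(q)$ grow faster with $L$. For $i\in I$, the number
$\varepsilon_i=\val_i(w(Lt^*))-f(w(Lt^*))$ is zero if $i\in J$ and positive
otherwise. We have $h_j\geq f$ on $w(Lt^*+z)$ and $h_j=f$ on $w(Lt^*)$.
Subtracting,
\[
\omega\sum_pz_ps_{j,p}\ \geq\ \min_{i\in I}\Big(\varepsilon_i+\omega\sum_pz_p\,g_i(\gamma_p)\Big).
\]
Put $b_i=(g_i(\gamma_p)-s_{j,p})_{p\leq\ell}$. The inequality shows that no
$z$ has $b_i\cdot z>0$ on $J$ and $b_i\cdot z\geq0$ on $I\setminus J$. After
normalization, Lemma~\ref{lem:motzkin} gives a vector $\lambda\in\Delta$ that
fits $(I,J)$ and solves~\eqref{eq:system}. Then Eve's vector $\lambda^j$
solves~\eqref{eq:system} too. Hence $\lambda\equiv_K\lambda^j$, and Eve wins.
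\qed
\end{proof}

\section{Constructing a $k$-sequential min-plus automaton}\label{sec:construct}

A strategy in $\game(C,k)$ does not directly give automata. An actual input
does not announce which cycles will be repeated often, and Eve's choices may
depend on the unbounded vector $c$. We first define a game without these
defects and turn its strategies into automata. We then relate the two games.

\subsection{Truncated games}

Apply loop erasure to the run of $C$ on $w$. Let $p(w)$ be the remaining
simple path and $n_\gamma(w)$ the number of times $\gamma$ is closed. Then
\begin{equation}\label{eq:erase}
g(w)=g(p(w))+\sum_{\gamma\in\Gamma}n_\gamma(w)\,g(\gamma).
\end{equation}
Fix $M\geq1$. The \emph{$M$-profile} of $w$ consists of $p(w)$ and, for each
$\gamma$, of $\min(n_\gamma(w),M)$ and $n_\gamma(w)\bmod M$. There are
finitely many profiles, and the profile $\alpha$ of $w$ determines the profile
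$\alpha u$ of $wu$. Let $K(\alpha)$ be the set of cycles with
$n_\gamma(w)\geq M$. Reading a letter adds at most one cycle to this set, and
never removes any. For $w$ in the domain of $f$, put
\[
I_M(w)=\{i\mid\val_i(w)\leq f(w)+M\},\qquad J(w)=\{i\mid\val_i(w)=f(w)\}.
\]

\begin{definition}
A position of $\game_M(C,k)$ is a pair $(\alpha,\Lambda)$ of an $M$-profile
and a tuple of $\Delta^k$. The game starts from the profile of the empty word
and $\Lambda_0$. Adam has two kinds of moves.
\begin{itemize}
\item He \emph{continues} with a word $u$ whose last letter, and no other,
enlarges $K(\alpha)$. Eve chooses $\Lambda'\equiv_{K(\alpha)}\Lambda$, and the
position becomes $(\alpha u,\Lambda')$.
\item He \emph{stops} with a word $u$ such that $K(\alpha u)=K(\alpha)$, and
names any word $w$ of profile $\alpha u$. Eve wins if $f(w)=\infty$ or if
$\Lambda$ covers $(I_M(w),J(w))$ modulo $K(\alpha)$.
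\end{itemize}
\end{definition}

Adam can continue at most $|\Gamma|$ times. So one of the players has a
winning strategy, which can be chosen to depend only on positions.

\subsection{From a strategy to sequential components}

\begin{proposition}\label{prop:construct}
If Eve wins $\game_M(C,k)$ for some $M$, then $f$ is $k$-sequential.
\end{proposition}
\begin{proof}
Fix a winning strategy that depends only on positions. Cutting an input word
after each letter that enlarges $K(\cdot)$ turns it into a play. Only finitely
many tuples occur in these plays, because there are finitely many profiles and
at most $|\Gamma|$ cuts. So a deterministic finite automaton can maintain the
profile $\alpha$ of its input and Eve's current tuple $\Lambda$. We build the
$j$th component on top of it, at first with rational weights.

\smallskip\noindent\emph{Transition weights.}
A transition that closes a cycle $\gamma$ already in $K(\alpha)$ has weight
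$\lambda^j\cdot g(\gamma)$, for the current $\lambda^j$. All other transitions
have weight $0$. Let $s_j(w)$ be the total weight on $w$. Once $\gamma$ has
entered $K(\alpha)$ and Eve has answered, she never changes
$\lambda^j\cdot g(\gamma)$ again. So if $w$ leads to $(\alpha,\Lambda)$ and
$\lambda\equiv_{K(\alpha)}\lambda^j$, then~\eqref{eq:erase} gives
\begin{equation}\label{eq:track}
\lambda\cdot g(w)=s_j(w)+\lambda\cdot\Big(g(p(w))+\sum_{\gamma\in\Gamma}\min(n_\gamma(w),M)\,g(\gamma)\Big).
\end{equation}
The vector in parentheses is determined by $\alpha$.

\smallskip\noindent\emph{Final weights.}
Consider a reachable pair $(\alpha,\Lambda)$, and let $q$ be the state of $C$
given by $\alpha$. For each $j$ and all
$\emptyset\neq J\subseteq I\subseteq F(q)$, select a vector
$\lambda\equiv_{K(\alpha)}\lambda^j$ that fits $(I,J)$, if there is one.
Finitely many vectors are selected in all. Choose an integer $D>M$ such that
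$D\lambda_i\geq M$ for each positive entry $\lambda_i$ of each of them. The
components also store $g(w)\bmod D$ in their states.

Let $w$ lead to $(\alpha,\Lambda)$, let $\lambda$ be selected for
$(\alpha,\Lambda)$ and $j$, and let $S=\supp(\lambda)$. Suppose that some
$i\in S$ has the following property: for every $l\in S$,
\[
\val_l(w)-\val_i(w)\equiv\delta_l\pmod D\quad\text{with }\delta_l\in\{0,\dots,M\}.
\]
Then the $j$th component \emph{proposes} the value
$\lambda\cdot\val(w)-\lambda\cdot\delta$. Its state determines which proposals
are made. By~\eqref{eq:track}, each proposal equals $s_j(w)$ plus a number
determined by that state. We can thus choose final weights so that the value
$h_j(w)$ of the component is its least proposal, or $\infty$ if there is none.

\smallskip\noindent\emph{No proposal is too small.}
Write $\val_l(w)-\val_i(w)=\delta_l+Dz_l$ with $z_l\in\Z$ for $l\in S$. The
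proposal equals $\val_i(w)+D\,\lambda\cdot z$. If $z=0$, this is
$\val_i(w)\geq f(w)$. Otherwise $z$ is not constant on $S$, since $z_i=0$. Let
$z_l$ be its least entry. Some other entry is at least $z_l+1$, so
$D\,\lambda\cdot z\geq Dz_l+M$ by the choice of $D$. Therefore
\[
f(w)\leq\val_l(w)\leq\val_i(w)+M+Dz_l\leq\val_i(w)+D\,\lambda\cdot z .
\]
This shows $h_j\geq f$.

\smallskip\noindent\emph{Some proposal is exact.}
Let $f(w)<\infty$. Adam may end the play defined by $w$ by naming $w$ itself.
As Eve wins, for some $j$ a vector $\lambda$ has been selected for
$(I_M(w),J(w))$. Take $i\in\supp(\lambda)\cap J(w)$. All differences
$\val_l(w)-\val_i(w)$ with $l\in\supp(\lambda)$ lie in $\{0,\dots,M\}$. So the
corresponding proposal is made, with $z=0$, and it equals $\val_i(w)=f(w)$.

\smallskip
Hence $f=\min_jh_j$. As $f$ has integer values, also
$f=\min_j\lceil h_j\rceil$. Finally, $\lceil h_j\rceil$ is sequential with
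integer weights: the fractional part of $s_j$ takes finitely many values and
can be kept in the state. \qed
\end{proof}

\subsection{Removing the truncation}

Suppose that Adam wins all the truncated games. We would like to take a limit
of his strategies. The residues of his cycle counts need not converge to an
integer, but they do converge, along an ultrafilter, in the ring
$\Zhat=\varprojlim\Z/n\Z$ of profinite integers. This ring contains $\Z$.

For $R\in\{\Z,\Zhat\}$, the \emph{convex game over $R$} is obtained from
Definition~\ref{def:game} by letting $r_\gamma$ range over $R$ and $c$ over
$R^m$. The set $I$ is defined as before. Since $\Zhat$ is not ordered, we
rephrase the definition of $J$. Adam must exhibit $a\in R$ and natural numbers
$(\varepsilon_i)_{i\in I}$, at least one of them zero, such that
\begin{equation}\label{eq:end}
c_i+\tau_i(q)=a+\varepsilon_i\qquad(i\in I).
\end{equation}
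He loses if he cannot, and otherwise $J=\{i\in I\mid\varepsilon_i=0\}$. The
game over $\Z$ is exactly $\game(C,k)$.

\begin{proposition}\label{prop:limit}
If Adam wins $\game_M(C,k)$ for all $M$, he wins the convex game over $\Zhat$.
\end{proposition}

The proof is in Appendix~\ref{app:limit}. Adam plays all the games
$\game_{n!}(C,k)$ in parallel, and pumps the cycles whose counts are unbounded
in $n$. This may include cycles that never reach the threshold $n!$, but
additional cycles only restrict Eve's choices.

\section{Decidability of the convex game}\label{sec:decide}

Adam's moves involve integer arithmetic and Eve's involve rational linear
arithmetic. The two interact only through finite data, so they can be
separated.

A \emph{linear condition} on $c\in R^m$ is a statement
\[
\exists x\in\N^{a}\ \exists y\in R^{b}:\quad Bx+Ey+Hc=e,
\]
where $B,E,H$ are integer matrices and $e$ is an integer vector. The same
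condition can be read over $R=\Z$ and over $R=\Zhat$. Linear conditions are
closed under conjunction.

\begin{lemma}\label{lem:formula}
Given a number $n$ of remaining rounds, a state $q$ and $K\subseteq\Gamma$,
one can compute a finite list of pairs $(\varphi_s,\psi_s)$, where
$\varphi_s(\Lambda)$ is a first-order formula over $(\Q,+,<)$ and $\psi_s(c)$
is a linear condition, with the following property. Over either ring, Adam
wins from $(q,c,K,\Lambda)$ with $n$ rounds left if and only if
$\varphi_s(\Lambda)\wedge\psi_s(c)$ holds for some $s$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $n=0$. If $F(q)=\emptyset$, the list is empty.
Otherwise, linear programming gives the sets $I$ that arise from some positive
$(d_\gamma)_{\gamma\in K}$. For each such $I$ and each
$\emptyset\neq J\subseteq I$ we list one pair. Its formula says that $\Lambda$
does not cover $(I,J)$ modulo $K$. Its linear condition says that there are
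$a\in R$ and $x\in\N^{I\setminus J}$ with $c_i+\tau_i(q)=a$ for $i\in J$ and
$c_i+\tau_i(q)=a+1+x_i$ for $i\in I\setminus J$.

For the induction step, fix the state $q'$ and the set $P$ of Adam's move, and
let $(\varphi_s,\psi_s)_s$ be the list for $n$, $q'$ and $K\cup P$. A move
that leads to the vector $c'$ is winning if and only if every
$\Lambda'\equiv_K\Lambda$ satisfies $\varphi_s(\Lambda')\wedge\psi_s(c')$ for
some $s$. This holds if and only if, for some set $S$ of indices,
\[
\Big(\forall\Lambda'\equiv_K\Lambda\ \bigvee_{s\in S}\varphi_s(\Lambda')\Big)
\ \wedge\ \bigwedge_{s\in S}\psi_s(c').
\]
For the direct implication, take for $S$ the set of all $s$ such that
$\psi_s(c')$ holds. The converse is immediate.

The vectors $g(\pi)$, for paths $\pi$ from $q$ to $q'$ that visit the bases of
the cycles of $P$, form an effectively semilinear set. It is a finite union of
sets $\{e+Bx\mid x\in\N^a\}$. For each of these sets, the statement
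\[
\exists x\in\N^a\ \exists r\in R^P:\quad
\bigwedge_{s\in S}\psi_s\Big(c+e+Bx+\sum_{\gamma\in P}r_\gamma\, g(\gamma)\Big)
\]
is a linear condition on $c$. We pair it with the formula in the left
parentheses above. The list for $n+1$ rounds consists of these pairs, for all
choices of $q'$, $P$, $S$ and $(e,B)$. \qed
\end{proof}

\begin{proposition}\label{prop:decide}
The convex games over $\Z$ and over $\Zhat$ have the same winner, and it can
be computed.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:formula} to the initial position. Each
$\varphi_s(\Lambda_0)$ is decidable and does not depend on $R$. Each
$\psi_s(0)$ asks for some $x\in\N^a$ such that $Ey=e-Bx$ has a solution $y$
over $R$. A linear system with integer coefficients that is solvable over
$\Zhat$ is solvable over $\Z$. Indeed, the Smith normal form reduces it to
single equations $uy=v$ with $u,v\in\Z$. Such an equation is solvable over
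$\Zhat$ only if $v\in u\Z$. So $\psi_s(0)$ has the same truth value over both
rings, and over $\Z$ it is a Presburger sentence. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:game}]
Proposition~\ref{prop:sound} is $i)\Rightarrow ii)$, and
Proposition~\ref{prop:construct} is $iii)\Rightarrow i)$. If $iii)$ fails,
Adam wins over $\Zhat$ by Proposition~\ref{prop:limit}. He then wins over $\Z$
by Proposition~\ref{prop:decide}, so $ii)$ fails. The last claim is
Proposition~\ref{prop:decide}. \qed
\end{proof}

\section{The case of arbitrary automata and computation of the degree}
\label{sec:general}

To apply Theorem~\ref{thm:game} to a min-plus automaton, we must first find an
equivalent machine. We search for one, which requires an equivalence test.
Such a test is known for a single register~\cite{ABK}, and the inequality
$\sem{W}\geq\sem{C}$ is known to be decidable~\cite{FGR}. We know of no
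published source for the following statement, and prove it in
Appendix~\ref{app:equiv}.

\begin{proposition}\label{prop:equiv}
Given a min-plus automaton $W$ and a machine $C$, it is decidable whether
$\sem{W}=\sem{C}$.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:main}]
$i)$ Enumerate all machines and compare each with $W$ by
Proposition~\ref{prop:equiv}. By Proposition~\ref{prop:cra}, an equivalent
machine $C$ is found if and only if $\sem{W}$ is multi-sequential. Let $m$ be
its number of registers. By Theorem~\ref{thm:game}, we can compute the least
$k\leq m$ for which Eve wins $\game(C,k)$, and this is the degree. A second
enumeration, restricted to machines with $k$ registers, finds an optimal
decomposition.

$ii)$ It is decidable whether a finitely ambiguous min-plus automaton is
multi-sequential~\cite{Bala}; see also~\cite{Paul}, which proves this for
trees. If it is not, the degree is $\infty$. If it is, apply $i)$.

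$iii)$ By Proposition~\ref{prop:cra}, the least number of registers of a
machine equivalent to $C$ is the degree of $\sem{C}$. Theorem~\ref{thm:game}
computes it. \qed
\end{proof}

\begin{remark}
If $W$ has weights in $\N$, the optimal components can be taken with weights
in $\N$ too. Each component is at least $\sem{W}\geq0$, so once trimmed it has
no negative cycle. Shifting its weights by the least value obtainable from
each state makes them all nonnegative.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The degree of sequentiality of a min-plus automaton can be computed whenever
it is finite. Under the set semantics the degree is read off a pattern of
runs. Under the minimum, it is the least number of threads with which Eve wins
a game whose moves are convex combinations of registers. This makes
independent registers a class of min-plus cost register automata for which
minimization is decidable, in contrast with~\cite{AAS3}.

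We have not optimized the algorithm, and its exact complexity remains to be
determined. We have also not decided $k$-sequentiality for an arbitrary
automaton whose degree may be infinite. A $k$-sequential function has an
automaton with at most $k$ accepting runs per word. By
Theorem~\ref{thm:main}~$ii)$, it would therefore suffice to decide whether
such an automaton exists, and to construct one when it does.

\appendix
\section*{Appendix}

\section{Proofs of Section~\ref{sec:construct}: Removing the truncation}
\label{app:limit}

\subsection*{Proof of Proposition~\ref{prop:limit}}

Fix a nonprincipal ultrafilter on $\N$, and say that a property holds for
\emph{almost all} $n$ if it holds on a set of the ultrafilter. A sequence in a
finite set takes the same value for almost all $n$. A sequence of natural
numbers is therefore either \emph{bounded}, meaning constant for almost all
$n$, or \emph{unbounded}, meaning that each fixed number is exceeded for
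almost all $n$. A sequence $(x_n)$ of integers has a limit
$\lim x_n\in\Zhat$, whose residue modulo $D$ is that of almost all $x_n$.
Limits are additive, and sequences that agree modulo $n!$ have the same limit.

\paragraph*{The invariant.}
Adam runs a play of each game $\game_{n!}(C,k)$, following a winning strategy.
Finitely many times he discards some indices, always keeping almost all of
them. Let $w_n$ be the concatenation of the words he has played in the $n$th
game. Until these plays stop, he maintains the following relation with the
position $(q,c,K,\Lambda)$ of the game over $\Zhat$:
\begin{enumerate}
\item $p(w_n)$ is the same path $p$ for almost all $n$, and it ends in $q$;
\item $c=\lim g(w_n)$;
\item $K$ is the set of cycles $\gamma$ such that $n_\gamma(w_n)$ is unbounded;
\item Eve's tuple in the truncated games is $\Lambda$.
\end{enumerate}
This holds initially. The set of cycles with $n_\gamma(w_n)\geq n!$ is the
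same set $K_0$ for almost all $n$, and $K_0\subseteq K$ by item~3.

\paragraph*{One round.}
Either almost all of his strategies continue, or almost all of them stop. Let
$u_n$ be the word played in the $n$th game. Let $p'$ be the common value of
$p(w_nu_n)$, and put
\[
e^n_\gamma=n_\gamma(w_nu_n)-n_\gamma(w_n),\qquad
P=\{\gamma\mid (e^n_\gamma)_n\text{ is unbounded}\}.
\]
Choose an index $\nu$ such that $p(w_\nu)=p$ and $p(w_\nu u_\nu)=p'$, such
that $e^\nu_\gamma\geq1$ for $\gamma\in P$, and such that $e^\nu_\gamma$ has
its almost constant value for $\gamma\notin P$. Almost all indices qualify.
Let $\pi$ be the path labelled $u_\nu$ from $q$. It visits the base of each
$\gamma\in P$, since it closes $\gamma$. Adam plays
\[
\pi,\qquad P,\qquad r_\gamma=\lim e^n_\gamma-e^\nu_\gamma\quad(\gamma\in P).
\]
By~\eqref{eq:erase}, this adds to $c$ the vector
\[
g(p')-g(p)+\sum_{\gamma\in\Gamma}(\lim e^n_\gamma)\,g(\gamma)=\lim\big(g(w_nu_n)-g(w_n)\big).
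\]
So items 1 to 3 hold for the words $w_nu_n$. Eve answers with some
$\Lambda'\equiv_K\Lambda$. If the truncated games continue, this answer is
legal in them because $K_0\subseteq K$. Adam copies it there, which restores
item~4.

The truncated games stop by round $|\Gamma|+1$. In any remaining rounds Adam
plays the empty path and $P=\emptyset$. Let $(q,c,K,\Lambda)$ now be the last
position, and let $w_n$ be the complete words. Items 1 to 3 still hold. Let
$\Lambda^*$ be the last tuple of the truncated games. Stopping does not
enlarge $K_0$, and $K_0$ was contained in $K$ before the stopping round. Hence
\begin{equation}\label{eq:last}
K_0\subseteq K\qquad\text{and}\qquad\Lambda\equiv_{K_0}\Lambda^*.
\end{equation}

\paragraph*{The last move.}
In the $n$th game Adam has named a word $v_n$ with the same $n!$-profile as
$w_n$, and he has won. So $f(v_n)<\infty$, which gives $F(q)\neq\emptyset$,
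and
\begin{equation}\label{eq:uncovered}
\Lambda^*\text{ does not cover }(I_{n!}(v_n),J(v_n))\text{ modulo }K_0 .
\end{equation}
Since the profiles agree, $p(v_n)=p(w_n)$ and $\lim g(v_n)=c$. For the same
reason, $n_\gamma(v_n)$ is unbounded exactly for $\gamma\in K$.

For $i\in F(q)$ put $\varepsilon^n_i=\val_i(v_n)-f(v_n)\in\N$. Let $I$ be the
set of $i\in F(q)$ for which this sequence is bounded, and let $\varepsilon_i$
be its almost constant value. The set $J=\{i\in I\mid\varepsilon_i=0\}$ is
nonempty and equals $J(v_n)$ for almost all $n$. Equation~\eqref{eq:end} holds
with $a=\lim f(v_n)$.

Choose an index $\nu$ at which $p(v_n)$ and all the bounded sequences among
the $n_\gamma(v_n)$ and $\varepsilon^n_i$ have their almost constant values.
Then choose another such index $\nu'$ at which each unbounded one is strictly
larger than at $\nu$. For $\gamma\in K$, Adam plays
$d_\gamma=n_\gamma(v_{\nu'})-n_\gamma(v_\nu)>0$. By~\eqref{eq:erase}, for
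$i\in F(q)$,
\[
\sum_{\gamma\in K}d_\gamma\, g_i(\gamma)=\val_i(v_{\nu'})-\val_i(v_\nu)
=f(v_{\nu'})-f(v_\nu)+\varepsilon^{\nu'}_i-\varepsilon^\nu_i .
\]
This is minimal exactly for $i\in I$. So Adam's last move yields the pair
$(I,J)$.

Suppose that $\Lambda$ covers $(I,J)$ modulo $K$. By~\eqref{eq:last},
$\Lambda^*$ covers $(I,J)$ modulo $K_0$. For almost all $n$ we have
$I\subseteq I_{n!}(v_n)$ and $J=J(v_n)$, so a vector that fits $(I,J)$ also
fits $(I_{n!}(v_n),J(v_n))$. This contradicts~\eqref{eq:uncovered}. Hence Adam
wins. \qed

\section{Proofs of Section~\ref{sec:general}: The equivalence test}
\label{app:equiv}

\subsection*{Proof of Proposition~\ref{prop:equiv}}

The two domains are regular, and we first check that they are equal. We then
regard runs of $W$ as runs of the product of $W$ and $C$. Let $\rho$ be an
accepting run on a word $w$, and let $q$ be the state that $C$ reaches on $w$.
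Then $F(q)\neq\emptyset$. The \emph{excess} of $\rho$ is the vector
\[
x(\rho)=\big(\val_i(w)-\mathrm{weight}(\rho)\big)_{i\in F(q)} .
\]
We have $\sem{W}\geq\sem{C}$ if and only if no accepting run has an excess
that is positive in all coordinates. For each $q$ the excesses form an
effectively semilinear set, so this can be checked. Assume that it holds. Call
$\rho$ \emph{exact} if its weight is $\sem{C}(w)$. It remains to decide
whether every word of the domain has an exact run.

Apply loop erasure to $\rho$ in the product. The \emph{type} of $\rho$
consists of its initial and final states and weights, the remaining simple
path, and the set $S$ of cycles that are closed. The finitely many types of
accepting runs can be listed. Fix one of them, $\theta$. For a run of this
type that closes each $\gamma\in S$ exactly $n_\gamma$ times,
\[
x(\rho)=x_\theta+\sum_{\gamma\in S}n_\gamma\, x(\gamma),
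\]
where $x_\theta$ depends only on $\theta$, and $x_i(\gamma)$ is $g_i(\gamma)$
minus the weight of $\gamma$ in $W$.

Any number of further copies of the cycles of $S$ can be inserted into such a
run. So no combination of the $x(\gamma)$ with coefficients in $\N$ is
positive in all coordinates. Apply Lemma~\ref{lem:motzkin} with strict
inequalities for the vectors $(x_i(\gamma))_{\gamma\in S}$, $i\in F(q)$, and
weak inequalities for the unit vectors of $\Q^S$. We obtain a vector
$\lambda_\theta\in\Delta$, with support in $F(q)$, such that
$\lambda_\theta\cdot x(\gamma)\leq0$ for all $\gamma\in S$. It can be found by
linear programming. Define the \emph{slack} of $\rho$ as
\[
\sigma(\rho)=\sum_{\gamma\in S}n_\gamma\,\big(-\lambda_\theta\cdot x(\gamma)\big).
\]
This is a sum of nonnegative rationals with a common denominator, and
\begin{equation}\label{eq:weight}
\mathrm{weight}(\rho)=\lambda_\theta\cdot\val(w)-\lambda_\theta\cdot x_\theta+\sigma(\rho).
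\end{equation}
If $\rho$ is exact, its weight is at most $\lambda_\theta\cdot\val(w)$, so
$\sigma(\rho)\leq\lambda_\theta\cdot x_\theta$. This leaves finitely many
possible values $\sigma$ of the slack.

For each of them, let $L_{\theta,\sigma}$ be the set of words that have an
accepting run of type $\theta$ and slack $\sigma$. This language is
effectively regular. A nondeterministic automaton guesses the run, performs
loop erasure, and allows only cycles of $S$ to be closed. It records which of
them have been closed and the slack so far, which never decreases.
By~\eqref{eq:weight}, a word $w$ has an exact run if and only if, for one of
the finitely many pairs $(\theta,\sigma)$,
\[
w\in L_{\theta,\sigma}\quad\text{and}\quad
\min_i\val_i(w)=\lambda_\theta\cdot\val(w)-\lambda_\theta\cdot x_\theta+\sigma .
\]
Take the product of $C$ with deterministic automata for all the languages
$L_{\theta,\sigma}$. For each state of this product, the vectors $g(w)$ of the
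words leading to it form an effectively semilinear set, and the condition
above is a Presburger property of $g(w)$. So we can decide whether it holds
for all words of the domain. \qed

\end{document}
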